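\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}

\begin{document}

\title{\textbf{Nonlinear Degenerate Diffusion on Bounded Domains:\\
Existence, Uniqueness and Upper Bounds\\ without Time Monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bonforte and V\'azquez on nonnegative weak dual
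solutions of $\partial_tu+\A F(u)=0$ in a bounded domain: existence and uniqueness of the minimal
solution for data in a weighted $L^1$ space, absolute upper bounds, and smoothing effects. The
Crandall--Pierre monotonicity theorem is replaced by one application of the maximum principle to
the implicit Euler step. Existence and uniqueness are obtained without any smoothing estimate.
The nonlinearity need not be convex or differentiable, and $\A$ need not be symmetric.

As a complement we show that, for symmetric operators, the minimal solution is the only
nonnegative weak dual solution.
\end{abstract}

\section{Introduction}

This paper concerns the basic theory of nonnegative solutions of the equation
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\qquad\text{in }(0,\infty)\times\Omega .
\end{equation}
Here $\Omega\subset\RR^N$ is a bounded domain, $\A$ is a sub-Markovian operator such as one of the
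Dirichlet fractional Laplacians, and $F$ is a degenerate nonlinearity such as $u^m$ with $m>1$, or
$u^2+u^3$. The theory is due to Bonforte and V\'azquez \cite{BV}, following their work \cite{BV15}
on powers. For each nonnegative datum that is integrable against a suitable power of the distance
to the boundary, they construct a unique \emph{minimal weak dual solution}. They bound it in
$L^\infty$ both independently of the datum and in terms of its weighted norm.

Their proof starts from a theorem of Crandall and Pierre \cite{CP}: under two-sided bounds on
$FF''/(F')^2$, a power of $t$ times $F(u)$ is nondecreasing in time. An approximation of the Green
function by test functions turns this into pointwise estimates, and then into smoothing effects.
These give weighted estimates of H\"older type in time, from which existence is deduced. When
$F(u)=u^m$, monotonicity follows by scaling \cite{BC}, and the pointwise estimate takes the form
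\begin{equation}\label{power}
u^m\le\frac{\A^{-1}u}{(m-1)\,t}\,,
\end{equation}
see Bonforte and Endal \cite{BE}. For general $F$ there is no scaling. The proofs known to us rely
on \cite{CP}, as does the recent account \cite{BFM}.

Our proof rests on two observations. First, the analogue of \eqref{power} can be proved directly:
an inequality $aF(u)\le\A^{-1}u+\eps$ survives an implicit Euler step, with a larger $a$. This is
Lemma \ref{lem.step}, which uses only the maximum principle and the monotonicity of $F(r)/r^m$.
Second, the semigroup is a contraction for an equivalent weighted norm, so existence, uniqueness
and comparison all follow by density. The nonlinear results we quote are the two that define
mild solutions, namely the theorems of Brezis--Strauss and Crandall--Liggett.

The plan is as follows. Sections \ref{sec.ass} and \ref{sec.main} contain the assumptions and the
statements. The main theorems are proved in Sections \ref{sec.point}--\ref{sec.bounds}. Section
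\ref{sec.weight} gives the weighted $L^1$ estimates that accompany the uniqueness theorem of
\cite{BV}. In one of them two indices have to be interchanged when $F$ is not a power, and we show
by an example that this correction is necessary. Section \ref{sec.uniq}, which the other sections
do not use, proves uniqueness among \emph{all} nonnegative weak dual solutions for symmetric $\A$.
That question is listed as open in \cite[Remark 2.4(c)]{BFM}.

Several ideas are borrowed. Working with the potential $\A^{-1}u$ goes back to Pierre \cite{P}. The
weight, and the splitting of the Green integral in Lemma \ref{lem.green}, come from
\cite{BV15,BV}. Deriving contraction from order preservation is the device of Crandall and Tartar
\cite{CT}. A weighted contraction for fast diffusion appears in \cite{BII}, and weighted stability
estimates are used to construct solutions on manifolds in \cite{BBGM,CGM}. Section \ref{sec.uniq}
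combines a test function argument of the kind found in \cite{MP} with the $H^{-1}$ monotonicity of
Brezis \cite{Br}. We have not found Lemma \ref{lem.step} or Theorem \ref{thm.all} in the literature.

\section{Assumptions and notations}\label{sec.ass}

\noindent$\bullet$ \textbf{On $F$.} We assume that $F(0)=0$, that $F(r)>0$ for $r>0$, and that for
some $1<m_0\le m_1$
\[\tag{N}
\lambda^{m_0}F(r)\le F(\lambda r)\le\lambda^{m_1}F(r)\qquad\text{for all }r\ge0,\ \lambda\ge1 .
\]
The odd extension of $F$ is then an increasing homeomorphism of $\RR$, and
\begin{equation}\label{minmax}
F(1)\min_{i=0,1}r^{m_i}\le F(r)\le F(1)\max_{i=0,1}r^{m_i}\qquad\text{for }r\ge0.
\end{equation}
Hypothesis (N1) of \cite{BV} asks that $F/F'$ be Lipschitz, vanish at $0$, and satisfy
$1/m_1\le(F/F')'\le1/m_0$. One integration gives $m_0\le rF'/F\le m_1$, and a second gives (N) with
the same exponents.

\medskip
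\noindent$\bullet$ \textbf{On $\A$.} As in \cite{BV}, the linear operator $\A$ is densely defined in
$L^1(\Omega)$ and satisfies
\begin{itemize}
\item[(A1)] $\A$ is $m$-accretive in $L^1(\Omega)$;
\item[(A2)] $0\le f\le1$ implies $0\le e^{-t\A}f\le1$.
\end{itemize}
We use (A2) mainly in a standard equivalent form (see \cite[Lemma 2]{BS}; it is hypothesis (A2$'$) of
\cite{BV}): $\int\zeta\,\A z\ge0$ whenever $z\in\dom(\A)$, $\zeta\in L^\infty$, and
$\zeta\in\beta(z)$ a.e.\ for a maximal monotone graph $\beta$ with $0\in\beta(0)$. The Heaviside
graph with jump at $k$ gives the maximum principle
\[\tag{MP}
\int_{\{z>k\}}\A z\rd x\ge0\qquad\text{for all }z\in\dom(\A),\ k\ge0 .
\]

\noindent$\bullet$ \textbf{On the Green function.} The operator $\A$ has a left inverse
$Gf(x)=\int_\Omega\K(x,y)f(y)\rd y$ on $L^1(\Omega)$. For some $s\in(0,1]$ the kernel satisfies
\[\tag{K1}
0\le\K(x,y)\le c_1|x-y|^{2s-N},
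\]
or the stronger condition, with $\gamma\in(0,1]$, $c_0>0$ and
$\delta(x)=\mathrm{dist}(x,\partial\Omega)^\gamma$,
\[\tag{K2}
c_0\,\delta(x)\delta(y)\le\K(x,y)\le\frac{c_1}{|x-y|^{N-2s}}
\Big(\frac{\delta(x)}{|x-y|^\gamma}\wedge1\Big)\Big(\frac{\delta(y)}{|x-y|^\gamma}\wedge1\Big).
\]
Examples are listed in \cite[Section 3]{BV}. By (K1), $G$ is bounded on $L^1$ and on $L^\infty$. These
hypotheses force $2s\le N$.\footnote{Let $E\subset\Omega$ have diameter at most $r$. By (K1),
$G\chi_E\le Cr^{2s}$ on $E$. Applying (MP) to $z=G(\chi_E-\eta)$ with $k=Cr^{2s}$, and letting
$\eta\downarrow0$, we get the same bound on all of $\Omega$. (We use $\A G=I$, see Section
\ref{sec.mild}.) Covering $\Omega$ by $O(r^{-N})$ such sets gives $G1\le Cr^{2s-N}$ for small $r$.
If $2s>N$ then $G1=0$, which is impossible.} \emph{We assume (N), (A1), (A2) and (K2) throughout},
except in Corollary \ref{cor.K1}.

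\medskip
\noindent\textbf{Notations.} For a weight $\rho$ we write $\|f\|_\rho=\int_\Omega|f|\rho\rd x$ for the
norm of $L^1_\rho$, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the usual norms. We set
\[
\Psi(y)=\int_\Omega\delta(x)\K(x,y)\rd x,\qquad \sigma=\frac{2s}{N+\gamma}\le1,\qquad
\vartheta_i=\frac1{2s+(N+\gamma)(m_i-1)} .
\]
Inequalities between functions hold almost everywhere. Unless stated otherwise, $C$ depends only on
$\Omega,N,s,\gamma,c_0,c_1,m_0,m_1$ and $F(1)$.

\subsection{Mild solutions}\label{sec.mild}

We recall the usual construction, which rests on two classical theorems.
\begin{itemize}
\item \emph{Brezis--Strauss} \cite[Theorem 1]{BS}. Assume (A1), (A2) and $\|z\|_1\le C\|\A z\|_1$ on
$\dom(\A)$. If $\beta$ is a maximal monotone graph with $0\in\beta(0)$ and $f\in L^1$, then
$\A z+\beta(z)\ni f$ has a unique solution $z\in\dom(\A)$.
\item \emph{Crandall--Liggett} \cite{CL}. Let $B$ be an accretive operator in a Banach space such that
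the range of $I+hB$ contains $\overline{\dom(B)}$ for all $h>0$. For $f\in\overline{\dom(B)}$, the
step functions $(I+hB)^{-\lceil t/h\rceil}f$ converge as $h\to0$, locally uniformly in $t\ge0$. The
limit $S_tf$ is a strongly continuous semigroup of contractions.
\end{itemize}
The first theorem applies because $G$ is bounded on $L^1$. With $\beta=0$ it shows that $\A$ is onto,
so $G$ is a two-sided inverse. With $h\A$ in place of $\A$ and $\beta=F^{-1}$, it gives a unique
solution $u=R_hf$ of $u+h\A F(u)=f$. Equivalently,
\begin{equation}\label{euler}
Gu+hF(u)=Gf .
\end{equation}
Applying (MP) to $F(R_hf)-F(R_hg)$ at level $0$, and to $F(R_hf)$ at level $F(k)$ with $k\ge0$, we get
\[
\|(R_hf-R_hg)_+\|_1\le\|(f-g)_+\|_1,\qquad\|(R_hf-k)_+\|_1\le\|(f-k)_+\|_1 .
\]
Thus $R_h$ is an order preserving contraction, and $0\le f\le k$ implies $0\le R_hf\le k$.

Let $B=\A F$, with domain $\{0\le u\in L^1:F(u)\in\dom(\A)\}$. This domain is dense in the positive
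cone of $L^1$: for bounded $f\ge0$, the functions $F^{-1}\big((I+\eps\A)^{-1}F(f)\big)$ belong to it,
are uniformly bounded, and tend to $f$ in measure. The second theorem therefore defines the
\emph{mild solution} $S_tu_0$ for every $0\le u_0\in L^1$. Like $R_h$, the map $S_t$ preserves order,
contracts $L^1$ distances, and does not increase the $L^\infty$ norm.

\subsection{Two estimates for the Green operator}

\begin{lem}\label{lem.green}
We have $C^{-1}\delta\le\Psi\le C\delta$. In particular $G$ is bounded on $L^1_\delta$, and
$\|Gf\|_\delta=\|f\|_\Psi$ for $f\ge0$. Moreover, for $0\le f\in L^\infty$,
\begin{equation}\label{interp}
\|Gf\|_\infty\le C\,\|f\|_\infty^{1-\sigma}\,\|f\|_\delta^{\sigma}.
\end{equation}
\end{lem}

\noindent\textsl{Proof.} The lower bound in (K2) gives $\Psi\ge c_0\delta\int\delta^2$. Since
$\delta(x)\le\delta(y)+|x-y|^\gamma$, the upper bound gives
$\delta(x)\K(x,y)\le2c_1\delta(y)|x-y|^{2s-N}$, so $\Psi\le C\delta$. For \eqref{interp}, use (K1)
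where $|x-y|<r$, and $\K(x,y)\le c_1\delta(y)r^{2s-N-\gamma}$ elsewhere. This gives
$Gf\le Cr^{2s}\big(\|f\|_\infty+r^{-N-\gamma}\|f\|_\delta\big)$. Choose
$r^{N+\gamma}=\|f\|_\delta/\|f\|_\infty$. \qed

\section{Weak dual solutions and main results}\label{sec.main}

\begin{defn}[\cite{BV}]\label{def.wds}
A function $u\ge0$ is a weak dual solution on $[0,T)$ with datum $u_0$ if
$u\in C([0,T):L^1_\delta)$, $u(0)=u_0$, $F(u)\in L^1((0,T):L^1_\delta)$, and
\[
\int_0^T\!\!\int_\Omega\big(Gu\,\partial_t\psi-F(u)\,\psi\big)\rd x\rd t=0
\qquad\text{whenever }\psi/\delta\in C^1_c((0,T):L^\infty).
\]
\end{defn}
The last condition says that $Gu$, which is a continuous curve in $L^1_\delta$, has weak derivative
$-F(u)$. It is therefore equivalent to
\[\tag{D}
Gu(t)+\int_0^tF(u(\tau))\rd\tau=Gu_0\qquad\text{for all }0\le t<T .
\]

\begin{thm}[Existence and uniqueness]\label{thm.exist}
For every $0\le u_0\in L^1_\delta$ there is a weak dual solution $u(t)=S_tu_0$ on $[0,\infty)$ with
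the following properties.
\begin{itemize}
\item[\rm(i)] If $0\le u_{0,n}\in L^1$ and $u_{0,n}\to u_0$ in $L^1_\delta$, then the mild solutions
with data $u_{0,n}$ converge to $u$ in $L^1_\delta$, uniformly in $t\ge0$. In particular, all
approximations from below have the same limit, called the \emph{minimal solution}, and mild solutions
are weak dual solutions.
\item[\rm(ii)] The maps $S_t$ form an order preserving semigroup, and
\begin{equation}\label{contr}
\|(S_tu_0-S_tv_0)_+\|_\Psi\le\|(u_0-v_0)_+\|_\Psi .
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}[Upper bounds]\label{thm.bounds}
Let $u$ be a minimal solution and $t>0$. Then $u(t)\in L^\infty$, and the following estimates hold.

\smallskip\noindent\textsc{Pointwise estimate:}
\begin{equation}\label{key}
F(u(t))\le\frac{Gu(t)}{(m_0-1)\,t}\,.
\end{equation}
\textsc{Absolute bounds:} let $F^*(z)=\sup_{r\ge0}(zr-F(r))$, $K_1=2\|G1\|_\infty/(m_0-1)$ and
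$K_0=K_1/(2F(1))$. Then
\begin{equation}\label{abs}
F(\|u(t)\|_\infty)\le F^*\Big(\frac{K_1}t\Big),\qquad
\|u(t)\|_\infty\le\Big(\frac{K_0}t\Big)^{\frac1{m_i-1}},
\end{equation}
with $i=0$ if $t\le K_0$ and $i=1$ if $t\ge K_0$. In particular $u(t)\le1$ for $t\ge K_0$.

\smallskip\noindent\textsc{Smoothing effects:} for all $0\le t_0\le t$,
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\,\frac{\|u(t_0)\|_\delta^{2s\vartheta_i}}{t^{(N+\gamma)\vartheta_i}},\qquad
F(\|u(t)\|_\infty)\le C\,\frac{\|u(t_0)\|_\delta^{2sm_i\vartheta_i}}{t^{m_i(N+\gamma)\vartheta_i}},
\end{equation}
with $i=0$ if $t\le\|u(t_0)\|_\delta^\sigma$ and $i=1$ if $t\ge\|u(t_0)\|_\delta^\sigma$.
\end{thm}

\begin{thm}[Uniqueness in the whole class]\label{thm.all}
If $\K$ is symmetric, then every nonnegative weak dual solution is the minimal solution with the same
datum.
\end{thm}

\noindent\textbf{Remarks.} (i) Theorem \ref{thm.exist} corresponds to Theorems 4.4 and 4.5 of
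\cite{BV}; the weighted estimates mentioned in the latter are in Section \ref{sec.weight}. Since minimal
solutions are ordered and are bounded for $t>0$, they form a class of type $\mathcal S_p$ in the sense
of \cite{BV}, for every $p$. Theorem \ref{thm.bounds} contains Theorems 5.2 and 6.1 and Corollary 6.3
of \cite{BV}.

\noindent(ii) The upper bounds in \cite{BV} are stated for nonnegative weak dual solutions, and proved
for minimal ones. The proofs there use the symmetry of $G$. Under that assumption, Theorem
\ref{thm.all} shows that the two classes coincide. We use symmetry nowhere else.

\section{The pointwise estimate}\label{sec.point}

The following lemma takes the place of time monotonicity.

\begin{lem}[One Euler step]\label{lem.step}
Let $0\le f\in L^1$, $u=R_hf$ and $\eps\ge0$. Let $a,b>0$ satisfy $b\le a(1+h/b)^{m_0-1}$. Then
\[
aF(f)\le Gf+\eps\qquad\text{implies}\qquad bF(u)\le Gu+\eps .
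\]
\end{lem}

\noindent\textsl{Proof.} Put $\lambda=1+h/b$ and $z=bF(u)-Gu\in\dom(\A)$. Then
\[
\A z=\frac bh(f-u)-u=\frac bh\,(f-\lambda u).
\]
On the set $\{z>\eps\}$ we have, by \eqref{euler} and (N),
\[
aF(f)\le Gu+hF(u)+\eps<(b+h)F(u)=b\lambda F(u)\le a\lambda^{m_0}F(u)\le aF(\lambda u).
\]
Hence $f<\lambda u$, that is $\A z<0$, on this set. By (MP) the set has measure zero. \qed

\begin{prop}\label{prop.key}
Estimate \eqref{key} holds for mild solutions with bounded data $u_0\ge0$.
\end{prop}

\noindent\textsl{Proof.} Fix $\eps>0$ and $0<\kappa<m_0-1$, and choose $a>0$ with
$aF(u_0)\le\eps$. The function $(1-\kappa\xi)(1+\xi)^{m_0-1}$ equals $1$ and has positive derivative at
$\xi=0$, so it is at least $1$ on some interval $[0,\xi_0]$. Let $h=t/n\le a\xi_0$ and
$a_\ell=a+\kappa\ell h$. Taking $\xi=h/a_\ell$ gives $a_\ell\le a_{\ell-1}(1+h/a_\ell)^{m_0-1}$. Hence
$n$ applications of Lemma \ref{lem.step} yield
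\[
(a+\kappa t)\,F(R_h^nu_0)\le GR_h^nu_0+\eps .
\]
Letting $n\to\infty$ we find $\kappa tF(u(t))\le Gu(t)+\eps$. Now let $\eps\to0$ and
$\kappa\to m_0-1$. \qed

\section{Proof of existence and uniqueness}\label{sec.exist}

We prove Theorem \ref{thm.exist}. The previous section is not needed here.

\step{1}{Bounded data.} Summing \eqref{euler} over $n$ steps of length $h=t/n$ gives
\[
GR_h^nu_0+h\sum_{\ell=1}^nF(R_h^\ell u_0)=Gu_0 .
\]
The iterates lie between $0$ and $\|u_0\|_\infty$, so dominated convergence gives (D) for the mild
solution.

\step{2}{Contraction.} Let $u_0,v_0\ge0$ be bounded and put $g=u_0\vee v_0$. Subtract the identities
(D) for $S_tg$ and $S_tv_0$. Since $F(S_\tau g)\ge F(S_\tau v_0)$ and $S_tg\ge S_tu_0\vee S_tv_0$, we get
\[
G(S_tu_0-S_tv_0)_+\le G(S_tg-S_tv_0)\le G(g-v_0)=G(u_0-v_0)_+ .
\]
Integration against $\delta$ gives \eqref{contr}.

\step{3}{General data.} Bounded functions are dense in $L^1_\delta$, and $\|\cdot\|_\Psi$ is an
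equivalent norm. By Step 2, $S_t$ extends uniquely to a semigroup on the positive cone of $L^1_\delta$
satisfying \eqref{contr}. This proves (ii). On $L^1$ the extension agrees with the mild semigroup,
because the latter is continuous in $L^1$, so (i) follows from \eqref{contr}. The curve $u(t)=S_tu_0$
is a uniform limit of continuous curves in $L^1_\delta$, hence continuous. Finally
$S_t(u_0\wedge n)\uparrow u(t)$, so (D) passes to the limit by monotone convergence. Integrating (D)
against $\delta$ we obtain
\begin{equation}\label{balance}
\|u(t)\|_\Psi+\int_0^t\|F(u(\tau))\|_\delta\rd\tau=\|u_0\|_\Psi .
\end{equation}
Thus $F(u)\in L^1((0,\infty):L^1_\delta)$, and $u$ is a weak dual solution. \qed

\section{Absolute bounds and smoothing effects}\label{sec.bounds}

We prove Theorem \ref{thm.bounds}. Write $M=\|u(t)\|_\infty$; we may assume $M>0$.

\step{1}{Absolute bounds.} For bounded data $M$ is finite, and Proposition \ref{prop.key} gives
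\begin{equation}\label{FM}
\frac{F(M)}M\le\frac{K_1}{2t}\,.
\end{equation}
Since $F(r)/r$ increases to infinity, this bounds $M$ independently of the datum. Hence \eqref{key}
and \eqref{FM} pass to the monotone limit, and hold for all minimal solutions. From \eqref{FM} we get
$F(M)\le K_1M/t-F(M)\le F^*(K_1/t)$. By \eqref{minmax} we also get $\min_iM^{m_i-1}\le K_0/t$, that is
$M\le\max_i(K_0/t)^{1/(m_i-1)}$. This proves \eqref{abs}.

\step{2}{Smoothing effects.} By \eqref{balance} and Lemma \ref{lem.green},
$\|u(t)\|_\delta\le C\|u(t_0)\|_\delta$. Inserting \eqref{interp} into \eqref{key} therefore gives
\begin{equation}\label{master}
F(M)\le C\,X\,M^{1-\sigma},\qquad\text{where }X=\frac{\|u(t_0)\|_\delta^\sigma}t\,.
\end{equation}
By \eqref{minmax}, $M\le CH$ with $H=\max_iX^{1/(m_i-1+\sigma)}$. The maximum is attained at $i=0$ if
$X\ge1$, and at $i=1$ if $X\le1$. Going back to \eqref{master}, we find
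$F(M)\le CH^{m_i-1+\sigma}H^{1-\sigma}=CH^{m_i}$. Since $1/(m_i-1+\sigma)=(N+\gamma)\vartheta_i$, these
are the two estimates \eqref{smooth}. \qed

\begin{cor}\label{cor.K1}
Assume (K1) in place of (K2). For $0\le u_0\in L^1$, the mild solution is a weak dual solution and
satisfies Theorem \ref{thm.bounds}, with $\gamma=0$ and $\delta\equiv1$.
\end{cor}

\noindent\textsl{Proof.} The proofs of $\Psi\le C\delta$ and of \eqref{interp} are unchanged. The bound
$\Psi\ge\delta/C$ served only to obtain continuity with respect to the data and the inequality
$\|u(t)\|_\delta\le C\|u(t_0)\|_\delta$. Both now follow from the $L^1$ contraction. \qed

\section{Weighted $L^1$ estimates}\label{sec.weight}

Let $G^*$ be the operator with kernel $\K(y,x)$, so that $\Psi=G^*\delta$.

\begin{prop}\label{prop.weight}
Let $u\ge v$ be minimal solutions, $w=u-v$ and $0\le\tau_0\le\tau\le t$. For every
$0\le\psi\in L^\infty$,
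\begin{equation}\label{w1}
\int_\Omega w(t)\,G^*\psi\rd x\le\int_\Omega w(\tau)\,G^*\psi\rd x,\qquad
\|w(t)\|_\delta\le C\|w(\tau)\|_\delta .
\end{equation}
Moreover, with $A=\|u(\tau_0)\|_\delta$,
\begin{equation}\label{w2}
\|w(\tau)\|_\Psi\le\|w(t)\|_\Psi+C\big(A^{m_j-1}(t-\tau)\big)^{2s\vartheta_j}\|w(\tau_0)\|_\delta ,
\end{equation}
where $j=1$ if $t\le A^\sigma$, and $j=0$ if $\tau\ge A^\sigma$.
\end{prop}

\noindent\textsl{Proof.} By (D), $Gw(\tau)-Gw(t)=\int_\tau^t(F(u)-F(v))\rd r\ge0$. Integration against
$\psi$, and against $\delta$, gives \eqref{w1}.

At a time $r\in(\tau,t)$ put $M=\|u(r)\|_\infty$, $q=F(M)/M$ and $X=A^\sigma/r$. Where $u>0$, condition
(N) gives
\[
F(u)-F(v)\le F(u)\big(1-(v/u)^{m_1}\big)\le m_1\frac{F(u)}u\,w\le m_1q\,w .
\]
By \eqref{master}, $qM^\sigma\le CX$. By \eqref{minmax}, $q\le F(1)M^{m_j-1}$ for at least one $j$.
Eliminating $M$ we get $q\le C\max_jX^{1-2s\vartheta_j}$. This maximum is attained at $j=1$ if $X\ge1$,
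and at $j=0$ if $X\le1$. With $\theta=2s\vartheta_j\in(0,1)$, and using \eqref{w1},
\[
\|w(\tau)\|_\Psi-\|w(t)\|_\Psi=\int_\tau^t\|F(u)-F(v)\|_\delta\rd r
\le CA^{\sigma(1-\theta)}\|w(\tau_0)\|_\delta\int_\tau^tr^{\theta-1}\rd r .
\]
It remains to note that $\sigma(1-\theta)=(m_j-1)\theta$ and $t^\theta-\tau^\theta\le(t-\tau)^\theta$.
\qed

\noindent\textbf{Remark.} This is Proposition 8.2 of \cite{BV}, except that there the two values of $j$
are assigned the other way round. There is no difference when $m_0=m_1$, but in general that assignment
fails. Take $F(r)=r^2+r^3$, which satisfies (N1) with $m_0=2$ and $m_1=3$. Let $u_0\equiv a$, $v=0$,
$\tau_0=\tau=0$ and $t=a^{-3/2}$, and let $a\to\infty$. By \eqref{FM}, $\|u(t)\|_\infty\le Ca^{3/4}$. So
with $j=0$ the right-hand side of \eqref{w2} would be $O(a^{3/4}+a^{1-s\vartheta_0})=o(a)$, while the
left-hand side is a positive multiple of $a$.

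\section{Uniqueness without minimality}\label{sec.uniq}

We prove Theorem \ref{thm.all}. Let $u\ge0$ be any weak dual solution on $[0,T)$ and put $U=Gu$. We write
$\langle f,g\rangle=\int_\Omega fg\rd x$. In this section constants may depend on $t$ and $\eps$.

\step{1}{The potential is bounded for positive times.} Fix $t\in(0,T)$ and let $p=m_0/(m_0-1)$. Since
$\partial_tU=-F(u)$, an integration by parts in time gives
\[
Y:=t^pU(t)+\int_0^t\tau^pF(u(\tau))\rd\tau=G\int_0^tp\,\tau^{p-1}u(\tau)\rd\tau
\qquad\text{in }L^1_\delta .
\]
We have $(\tau^{p-1}r)^{m_0}=\tau^pr^{m_0}$, and $F(r)\ge F(1)r^{m_0}$ for $r\ge1$. So Young's inequality
gives $p\tau^{p-1}r\le\eps\tau^pF(r)+C$ for all $r\ge0$ and $0<\tau\le t$. Hence $Y\le\eps GY+C$. Choose
$\eps$ so that $\eps G$ has norm at most $1/2$ on both $L^1_\delta$ and $L^\infty$. By iteration,
$Y\le(\eps G)^nY+2C$, and letting $n\to\infty$ we get $Y\le2C$.

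Thus $U(t)\in L^\infty$ for $t>0$. By (D), $F(u)$ belongs to $L^1_{\rm loc}((0,T):L^1(\Omega))$, with no
weight, and hence so does $u$.

\step{2}{Comparison with bounded solutions.} Let $0<t_0<t_1<T$ be Lebesgue points of $u$ as a map into
$L^1(\Omega)$. For $t\ge t_0$ set
\[
v(t)=S_{t-t_0}\big(u(t_0)\wedge n\big),\qquad w=u-v,\qquad z=F(u)-F(v).
\]
By (D), $G|w(t)|\le2\|U(t_0)\|_\infty$. On the space $\{f\in L^1:G|f|\in L^\infty\}$, the form
$\langle f,Gg\rangle$ is symmetric by Fubini's theorem. It is nonnegative by (A2$'$) with $\beta(r)=r$.
We claim that
\begin{equation}\label{energy}
\langle w(t_1),Gw(t_1)\rangle\le\langle w(t_0),Gw(t_0)\rangle .
\end{equation}
Write $f_h(t)=h^{-1}\int_t^{t+h}f\rd\tau$. Then $w_h$ is continuous with values in $L^1$, and
$\partial_tGw_h=-z_h$. The function $z_h(t)=(Gw(t)-Gw(t+h))/h$ is bounded. By symmetry,
$e_h=\langle w_h,Gw_h\rangle$ satisfies
$e_h(t')-e_h(t)=-\int_t^{t'}\langle w_h(t)+w_h(t'),z_h(\tau)\rangle\rd\tau$. Summing over finer and finer
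partitions, we obtain
\[
e_h(t_1)-e_h(t_0)=-2\int_{t_0}^{t_1}\langle w_h,z_h\rangle\rd\tau .
\]
Let $h\to0$. At $t_0$ and $t_1$ we have $w_h\to w$ and $Gw_h\to Gw$ in $L^1$, with $Gw_h$ uniformly bounded.
So $e_h\to\langle w,Gw\rangle$ at these two times. Since $u\ge0$ and $0\le v\le n$,
\[
w_hz_h\ge-F(n)\,u_h-n\,(F(u))_h ,
\]
and the right-hand side converges in $L^1((t_0,t_1)\times\Omega)$ by Step 1. Along a subsequence
$w_hz_h\to wz$ a.e., and $wz\ge0$ because $F$ is increasing. Fatou's lemma now proves \eqref{energy}.

\step{3}{Conclusion.} The right-hand side of \eqref{energy} is at most
$\|U(t_0)\|_\infty\|(u(t_0)-n)_+\|_1$, which tends to zero as $n\to\infty$. By the Cauchy--Schwarz
inequality for the form, $\langle\phi,Gw(t_1)\rangle\to0$ for every $\phi\in L^\infty$. Also
$w(t_1)\to u(t_1)-S_{t_1-t_0}u(t_0)$ in $L^1$, and $G$ is injective on $L^1$. Therefore
$u(t_1)=S_{t_1-t_0}u(t_0)$. Let $t_0\to0$ through Lebesgue points. By \eqref{contr} and the continuity of
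$u$ and of $t\mapsto S_tu_0$ in $L^1_\delta$, we get $u(t_1)=S_{t_1}u_0$. This holds for almost every
$t_1$, and then for every $t_1$ by continuity. \qed

\section{Comments and extensions}

\noindent$\bullet$ \textbf{What is left of time monotonicity.} We do not recover the theorem of \cite{CP}
for $u$ itself. By (D), estimate \eqref{key} says exactly that $t^{1/(m_0-1)}Gu(t)$ is nondecreasing. It
follows that $\|u(t)\|_\delta\le C(1+h/t)^{1/(m_0-1)}\|u(t+h)\|_\delta$. Inserting this into
\eqref{smooth} with $t_0=t$ gives backward smoothing effects like those of \cite[Corollary 6.4]{BV}.

\smallskip
\noindent$\bullet$ \textbf{Faster nonlinearities.} Sections \ref{sec.point}, \ref{sec.exist} and
\ref{sec.uniq} use only the continuity of $F$ and the left inequality in (N). So Theorems \ref{thm.exist}
and \ref{thm.all}, estimate \eqref{key} and the first bound in \eqref{abs} also cover $F(u)=u^2e^u$.

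\smallskip
\noindent$\bullet$ \textbf{Nonsymmetric operators.} Step 1 of Section \ref{sec.uniq} does not use symmetry.
We do not know whether Theorem \ref{thm.all} holds without it.

\end{document}
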